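\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Cond}{{\rm Cond}_2}
\newcommand{\ii}{{\rm i}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\CB}{\mathbb{B}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\tV}{\widetilde V}

\title{Sharp condition numbers for direct PinT algorithms\\ based on diagonalization}
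\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we determine how well conditioned a direct parallel-in-time (PinT) algorithm based on diagonalization can be. For the second-order boundary value method with $n$ time steps, Liu, Wang, Wu and Zhou proved that the eigenvector matrix $V$ of the time discretization matrix satisfies $\Cond(V)=\CO(n^2)$, and experiments suggested $\CO(n^{1.75})$. We prove that $\Cond(V)\sim\frac{2}{\pi j_0}\,n^2/\ln n$, where $j_0$ is the first positive zero of the Bessel function $J_0$. An explicit rescaling of the eigenvectors lowers this to $\frac{4}{j_0^2}(n/\ln n)^2$, and no eigenvector matrix is asymptotically better. We then show that this growth is forced by accuracy: every diagonalizable time discretization of order $p$ has eigenvector condition number at least $c\,(n/\ln n)^p$. For every $p$ we construct a stable scheme that attains this rate.
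\end{abstract}

\section{Introduction}\label{sec1}
Parallel-in-time (PinT) algorithms compute many time steps of an evolution problem simultaneously, and so provide concurrency beyond what the space variables offer; see \cite{GWZ25} for a survey. We are concerned with the direct algorithms that go back to Maday and R{\o}nquist \cite{MR08}. Discretizing
\[
u'(t)+Au(t)=g(t),\qquad u(0)=u_0,
\]
with $n$ time steps gives an all-at-once system $(B\otimes I_x+I_t\otimes A)\bm u=\bm b$, in which the $n\times n$ matrix $B$ represents the time derivative and $I_x$, $I_t$ are identity matrices. If $B=XDX^{-1}$ with $D$ diagonal, then
\begin{equation}\label{eq:alg}
\bm u=(X\otimes I_x)(D\otimes I_x+I_t\otimes A)^{-1}(X^{-1}\otimes I_x)\bm b,
\end{equation}
and the middle factor consists of $n$ independent spatial problems. The roundoff error of \eqref{eq:alg} is bounded in terms of the machine precision times $\Cond(X)=\|X\|_2\|X^{-1}\|_2$ \cite{GH19}. One therefore looks for accurate discretizations that have a well-conditioned eigenvector matrix.

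With the geometric step sizes of \cite{MR08,GH19}, the condition number limits $n$ to a few dozen. Liu, Wang, Wu and Zhou \cite{LWWZ} overcame this by turning to the boundary value method of Axelsson and Verwer \cite{AV85}. It combines centered differences with one final backward Euler step, so that
\begin{equation}\label{eq:B}
B=\frac1{\Delta t}\CB,\qquad
\CB=\begin{bmatrix}
0&\frac12\\
-\frac12&0&\frac12\\
&\ddots&\ddots&\ddots\\
&&-\frac12&0&\frac12\\
&&&-1&1
\end{bmatrix}.
\end{equation}
They expressed the eigenvectors through Chebyshev polynomials. For the eigenvector matrix $V$ whose first row consists of ones, their main theorem states that $\Cond(V)=\CO(n^2)$. To our knowledge this is still the best bound. The note \cite[Section 2.1.2]{GLW} reports an observed growth $\CO(n^{1.75})$ and leaves its proof open. Related matrices have been studied since: see \cite{JLW22} for a conditioning estimate arising in an inverse problem, and \cite{BGMS26} for the spectral asymptotics of skew-symmetric tridiagonal Toeplitz matrices with one perturbed corner entry. Neither work treats \eqref{eq:B}.

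Our first result gives the exact asymptotics. Let $j_0=2.4048\ldots$ be the first positive zero of $J_0$. We prove in Theorem \ref{thm:main} that
\begin{equation}\label{eq:intro}
\Cond(V)\sim\frac{2}{\pi j_0}\,\frac{n^2}{\ln n},\qquad
\inf_X\Cond(X)\sim\frac{4}{j_0^2}\,\frac{n^2}{(\ln n)^2},
\end{equation}
where $X$ runs over all eigenvector matrices of \eqref{eq:B}. The second formula is realized by an explicit matrix $\tV$, whose inverse is a diagonally scaled transpose. Thus the bound of \cite{LWWZ} can be improved, but the bound $\CO(n^{1.75})$ fails for every normalization of the eigenvectors.

This leaves the question whether a different time discretization can do better. Our second result is that none can, apart from the constant. Every scheme of order $p$ satisfies
\begin{equation}\label{eq:introbarrier}
\Cond(X)\ge c\,(n/\ln n)^p
\end{equation}
for all its eigenvector matrices (Theorem \ref{thm:barrier}). Here order refers to a truncation error estimate in Sobolev norms, stated in Definition \ref{def:order}. The matrix $B$ may be dense, the grid may be nonuniform, and no stability is assumed. If one assumes only convergence at the rate $n^{-p}$ for smooth solutions of $u'=g$, then \eqref{eq:introbarrier} still holds with some power of the logarithm (Corollary \ref{cor:conv}). Finally, for every $p$ we construct a stable scheme that attains \eqref{eq:introbarrier} (Theorem \ref{thm:attain}).

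A conflict of this kind between accuracy and conditioning is known for a Jordan block of fixed size $n$. A small perturbation of norm $\varepsilon$ leaves an eigenvector condition number of at least $c_n\varepsilon^{-1+1/n}$ \cite{BKMS}, and this rate is attained \cite{D07}. In our setting the dimension grows and $B$ is constrained only on smooth vectors. We use instead a quantitative form of a classical property of normal operators, Bishop's property $(\beta)$ \cite{B59}. The schemes that attain \eqref{eq:introbarrier} modify the head-tail coupling used in iterative PinT algorithms \cite{GW19,WZZ21}.

The paper is arranged as follows. Section \ref{sec2} treats the matrix \eqref{eq:B}, Section \ref{sec3} treats general time discretizations, and Section \ref{sec4} contains conclusions. The estimates behind \eqref{eq:intro} are in Appendix \ref{appA}, and the new schemes are analyzed in Appendix \ref{appB}.

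\section{Diagonalization and optimal scaling of the matrix $B$}\label{sec2}
In this section we describe the eigenvectors of $\CB$, invert the eigenvector matrix, and state the sharp estimates. Let $n\ge2$ and $\ii=\sqrt{-1}$. We index the eigenvalues by the $n$ numbers in
\[
\CI=\Big\{-\frac{n-1}2,\,-\frac{n-3}2,\,\dots,\,\frac{n-1}2\Big\}.
\]
On the half-strip $\Omega=\{\zeta=a+\ii b:\ a>0,\ |b|<\pi/2\}$ we have
\begin{equation}\label{eq:tanh}
\tanh\frac\zeta2=\frac{\sinh a+\ii\sin b}{\cosh a+\cos b},\qquad
\Big|\tanh\frac\zeta2\Big|^2=\frac{\cosh a-\cos b}{\cosh a+\cos b}.
\end{equation}
In particular, the principal logarithm of $\tanh(\zeta/2)$ is defined there. Put
\[
\varphi_k(\zeta)=\tfrac12\big(e^{k\zeta}-(-1)^ke^{-k\zeta}\big).
\]
The first theorem restates the eigendecomposition of \cite{LWWZ} in the variable $\zeta=\ii(\pi/2-\theta)$, where $\theta$ is the angle used there. We include a short proof.

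\begin{theorem}\label{thm:eig}
For each $m\in\CI$, the equation
\begin{equation}\label{eq:phase}
n\zeta+\ln\tanh(\zeta/2)=\ii\pi m
\end{equation}
has exactly one solution $\zeta_m=a_m+\ii b_m$ in $\Omega$. The numbers $\lambda_m=\sinh\zeta_m$ are distinct, have positive real parts, and are the eigenvalues of $\CB$. An eigenvector for $\lambda_m$ is $\bm v_m=(\varphi_k(\zeta_m))_{k=1}^n$, and
\begin{equation}\label{eq:ends}
\varphi_1(\zeta_m)=\cosh\zeta_m,\qquad \varphi_n(\zeta_m)=e^{\ii\pi m}\,\frac{\cosh\zeta_m}{\lambda_m}.
\end{equation}
\end{theorem}
\begin{proof}
By \eqref{eq:tanh}, equation \eqref{eq:phase} is equivalent to
\begin{equation}\label{eq:ab}
\cosh a\,\tanh(na)=\cos b,\qquad nb+\arctan\frac{\sin b}{\sinh a}=\pi m.
\end{equation}
The first equation defines a continuous even function $a(b)>0$ that decreases to $0$ as $|b|$ increases to $\pi/2$. Along this curve, the left side of the second equation increases strictly from $-(n+1)\pi/2$ to $(n+1)\pi/2$. This gives existence and uniqueness, and also $\zeta_{-m}=\bar\zeta_m$. The function $\sinh$ is injective on $\Omega$, and $\sinh$ and $\cosh$ have positive real parts there.

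We have $\varphi_0=0$ and $\frac12(\varphi_{k+1}-\varphi_{k-1})=\varphi_k\sinh\zeta$. Hence the first $n-1$ rows of the eigenvalue equation hold for every $\zeta$. The last row holds exactly when
\[
\varphi_{n+1}-2\varphi_n+\varphi_{n-1}=e^{n\zeta}(\cosh\zeta-1)+(-1)^ne^{-n\zeta}(\cosh\zeta+1)
\]
vanishes, that is, when $e^{2n\zeta}\tanh^2(\zeta/2)=(-1)^{n-1}$. This follows from \eqref{eq:phase}, because $e^{2\pi\ii m}=(-1)^{n-1}$. Finally, at $\zeta=\zeta_m$ we get $\varphi_n=\frac12e^{\ii\pi m}\big(\coth\frac\zeta2+\tanh\frac\zeta2\big)=e^{\ii\pi m}\coth\zeta$.
\end{proof}

Let $\tV=[\bm v_m]_{m\in\CI}$. By \eqref{eq:ends}, it is related to the matrix $V$ of \cite{LWWZ} by
\begin{equation}\label{eq:VV}
\tV=VG,\qquad G=\diag(\cosh\zeta_m)=\diag\big(\sqrt{1+\lambda_m^2}\big).
\end{equation}
We also need the diagonal matrices
\[
M=\diag\big(1,\dots,1,\tfrac12\big),\qquad S=\diag\big(1,-1,\dots,(-1)^{n-1}\big),\qquad
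N=\diag\Big(\frac{n+\lambda_m^{-1}}2\Big).
\]
For a diagonal matrix $E$, we write $|E|$ for the matrix of the moduli of its entries. The next theorem rests on the standard bilinear orthogonality of the eigenvectors of a symmetric pencil.

\begin{theorem}\label{thm:inv}
We have $\tV^{-1}=N^{-1}\tV^\T SM$. Moreover, every eigenvector matrix $X$ of $\CB$ satisfies
\begin{equation}\label{eq:lower}
\Cond(X)\ge\big\|M^{1/2}\tV|N|^{-1/2}\big\|_2^2 .
\end{equation}
\end{theorem}
\begin{proof}
The matrix $SM\CB$ is symmetric, so $\bm v_l^\T SM\bm v_m=0$ for $l\ne m$. For the diagonal entries let $\zeta=\zeta_m$, and put
\[
c_k=(-1)^k\cosh2k\zeta,\qquad d_k=\tfrac12(-1)^k\sinh(2k\zeta)\tanh\zeta.
\]
Then $(-1)^{k-1}\varphi_k^2=\frac12(1-c_k)$, which vanishes at $k=0$, and $\frac12(c_k+c_{k-1})=d_k-d_{k-1}$. Summing with the trapezoidal weights gives $\bm v_m^\T SM\bm v_m=\frac12(n-d_n)$. By \eqref{eq:phase},
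\[
-d_n=\tfrac14\Big(\coth^2\frac\zeta2-\tanh^2\frac\zeta2\Big)\tanh\zeta=\frac1{\sinh\zeta}.
\]
Thus $\tV^\T SM\tV=N$, and $N$ is invertible because $\re\lambda_m>0$.

The eigenvalues are simple, so up to the order of the columns $X=\tV E$ with $E$ diagonal. The 2-norm is unchanged by transposition and by diagonal unitary factors. Therefore
\[
\Cond(X)=\big\|M\tV|N|^{-1}|E|^{-1}\big\|_2\,\big\||E|\tV^*\big\|_2\ge\big\|M\tV|N|^{-1}\tV^*\big\|_2 .
\]
The last matrix is similar to $M^{1/2}\tV|N|^{-1}\tV^*M^{1/2}$, whose spectral radius is the right side of \eqref{eq:lower}.
\end{proof}

From now on, $L$ denotes the positive solution of
\begin{equation}\label{eq:L}
Le^L=2n.
\end{equation}
Thus $L=\ln n-\ln\ln n+\CO(1)$, and the following theorem implies \eqref{eq:intro}.

\begin{theorem}\label{thm:main}
As $n\to\infty$,
\begin{align}
\Cond(V)&=\frac{2}{\pi j_0}\,\frac{n^2}{L}\,\big(1+\CO(L^{-1})\big),\label{eq:main1}\\
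\Cond(\tV)&=\frac{4}{j_0^2}\,\frac{n^2}{L^2}\,\big(1+\CO(L^{-1})\big).\label{eq:main2}
\end{align}
The infimum of $\Cond(X)$ over all eigenvector matrices $X$ of $\CB$ is also given by the right side of \eqref{eq:main2}.
\end{theorem}
\begin{proof}
Theorem \ref{thm:inv} reduces all three statements to norms of column scalings of $\tV$. These are computed in Appendix \ref{appA}, where the proof is completed.
\end{proof}

\begin{remark}[the observed exponent]
On a log-log plot, the main terms in \eqref{eq:main1} and \eqref{eq:main2} have slopes $2-1/(1+L)$ and $2-2/(1+L)$. At $n=1000$ these are about $1.85$ and $1.71$. A fitted exponent below $2$, as in \cite{GLW}, is therefore to be expected for moderate $n$.
\end{remark}

\begin{remark}[second-order problems]
For $u''+Au=g$, the algorithm of \cite{LWWZ} diagonalizes $B^2$. Since $\re\lambda_m>0$, the numbers $\lambda_m^2$ are distinct. Hence $B^2$ and $B$ have the same eigenvector matrices, and Theorem \ref{thm:main} applies without change.
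\end{remark}

\section{A conditioning barrier for general time discretizations}\label{sec3}
In this section $B=B_n$ is an arbitrary sequence of complex $n\times n$ matrices. A scheme with all-at-once matrix $B_1\otimes I_x+B_2\otimes A$ and invertible $B_2$ is included by taking $B=B_2^{-1}B_1$. We scale the time interval to $[0,1]$ and allow any grids with
\begin{equation}\label{eq:grid}
0=t_0<t_1<\dots<t_n=1,\qquad t_j-t_{j-1}\le K/n,
\end{equation}
where $K$ is independent of $n$. The letters $c$ and $C$ denote positive constants independent of $n$.

\subsection{Order of accuracy}\label{sec3.1}
Let $\CU$ be the space of complex-valued $u\in C^\infty[0,1]$ that vanish on $[0,\frac14]$. We extend them by zero to $t<0$. Testing only on $\CU$ makes the treatment of initial data irrelevant. Write $Ru=(u(t_j))_{j=1}^n$ and $\|\bm w\|_h=n^{-1/2}\|\bm w\|_2$, and let $H^q$ be the Sobolev space $H^q(0,1)$.

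\begin{definition}\label{def:order}
Let $p,q\ge1$ be integers. The scheme has \emph{order $p$ with index $q$} if for each $n$ there are linear maps $\eta,\tau:\CU\to\IC^n$ such that, for all $u\in\CU$,
\begin{equation}\label{eq:order}
B(Ru+\eta u)=Ru'+\tau u,\qquad
\|\eta u\|_h\le\frac K{n^p}\|u\|_{H^q},\qquad
\|\tau u\|_h\le\frac K{n^p}\|u\|_{H^{q+1}},
\end{equation}
with $K$ independent of $n$. When $q=p$ we simply say that it has \emph{order $p$}.
\end{definition}

For $\eta=0$ and $q=p$, this is the usual bound on the truncation error. The correction $\eta$ is the familiar device for schemes in which a few rows have lower formal order. Allowing it only enlarges the class of schemes covered by our lower bound.

On a uniform grid, \eqref{eq:order} is checked by Taylor's formula. Suppose that a fixed finite combination $\ell_j(u)=\sum_l\alpha_lu(t_{j+l})+\beta\Delta t\,u'(t_j)$ vanishes on polynomials of degree less than $r$, where $r\ge1$, and $r\ge2$ if $\beta\ne0$. The integral form of the remainder gives
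\begin{equation}\label{eq:peano}
|\ell_j(u)|\le C\Delta t^{\,r-1/2}\|u^{(r)}\|_{L^2(\text{stencil})},\qquad\text{hence}\qquad
\|(\ell_j(u))_j\|_h\le C\Delta t^{\,r}\|u^{(r)}\|_{L^2}.
\end{equation}
We write $\nabla$ for the backward difference with step $\Delta t$.

\begin{lemma}\label{lem:AV}
The scheme \eqref{eq:B} has order $2$.
\end{lemma}
\begin{proof}
Take $(\eta u)_j=\frac14(-1)^{n-j}\nabla^2u(t_j)$, and define $\tau$ by \eqref{eq:order}. Then, for $j<n$,
\begin{align*}
\Delta t\,(\tau u)_j&=\tfrac12\big(u(t_{j+1})-u(t_{j-1})\big)-\Delta t\,u'(t_j)
-\tfrac18(-1)^{n-j}\big(\nabla^2u(t_{j+1})-\nabla^2u(t_{j-1})\big),\\
\Delta t\,(\tau u)_n&=\nabla u(t_n)-\Delta t\,u'(t_n)+\tfrac14\big(\nabla^2u(t_n)+\nabla^2u(t_{n-1})\big).
\end{align*}
Both right sides vanish on quadratics. Apply \eqref{eq:peano} to them with $r=3$, and to $\eta$ with $r=2$.
\end{proof}

\subsection{The lower bound}\label{sec3.2}
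The following lemma is the form of property $(\beta)$ that we need. It says that a matrix with well-conditioned eigenvectors cannot have an analytic family of approximate eigenvectors.

\begin{lemma}\label{lem:beta}
Let $B=XDX^{-1}$ with $D$ diagonal, and let $\bm w:\IC\to\IC^n$ be entire. For all $z_0\in\IC$ and $\rho>0$,
\[
\rho\,\|\bm w(z_0)\|_2\le\Cond(X)\max_{|z-z_0|=\rho}\|(B-zI)\bm w(z)\|_2 .
\]
\end{lemma}
\begin{proof}
After a shift we may assume $z_0=0$. Let $D=\diag(d_j)$ and $\bm g=X^{-1}\bm w$. The entire function $(\rho-\bar d_jz/\rho)g_j(z)$ equals $\rho g_j(0)$ at the origin and has modulus $|(d_j-z)g_j(z)|$ on $|z|=\rho$. By the mean value property and the Cauchy--Schwarz inequality, $\rho^2|g_j(0)|^2$ is at most the mean of $|(d_j-z)g_j(z)|^2$ over this circle. Summing over $j$ gives
\[
\rho\,\|\bm g(0)\|_2\le\max_{|z|=\rho}\|X^{-1}(B-zI)\bm w(z)\|_2 .
\]
Since $\bm w(0)=X\bm g(0)$, the lemma follows.
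\end{proof}

\begin{theorem}\label{thm:barrier}
Assume \eqref{eq:grid} and \eqref{eq:order}. There is $c=c(p,q,K)>0$ such that, for $n\ge2$, every diagonalization $B=XDX^{-1}$ satisfies
\[
\Cond(X)\ge c\,\frac{n^p}{(\ln n)^q}.
\]
In particular, \eqref{eq:introbarrier} holds for every scheme of order $p$.
\end{theorem}
\begin{proof}
Since $\Cond(X)\ge1$, we may assume that $n$ is large. Fix $\chi\in\CU$ with $\chi=1$ on $[\frac12,1]$, and put
\[
u_z(t)=\chi(t)e^{z(t-1)},\qquad r_z(t)=\chi'(t)e^{z(t-1)},\qquad \bm w(z)=Ru_z+\eta u_z .
\]
The power series of $u_z$ in $z$ converges in $H^q$, so $\bm w$ is entire. From $u_z'=zu_z+r_z$ and \eqref{eq:order},
\[
(B-zI)\bm w(z)=Rr_z+\tau u_z-z\,\eta u_z .
\]
Choose $\rho=2p\ln n$ and $z_0=2\rho$. For $|z-z_0|\le\rho$ we have $\re z\ge\rho$ and $|z|\le3\rho$. Hence $|u_z^{(k)}(t)|\le C\rho^ke^{-\rho(1-t)}$ and $\|u_z\|_{H^k}\le C\rho^{k-1/2}$ for $k\le q+1$. Since $r_z$ vanishes for $t\ge\frac12$, we also have $\|Rr_z\|_h\le Ce^{-\rho/2}=Cn^{-p}$. Therefore
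\begin{equation}\label{eq:res}
\|(B-zI)\bm w(z)\|_h\le Cn^{-p}\rho^{q+1/2},\qquad |z-z_0|\le\rho .
\end{equation}
By \eqref{eq:grid}, at least $n/(K\rho)$ grid points lie in $(1-1/\rho,1]$, and $u_{z_0}\ge e^{-2}$ at each of them. So, for large $n$,
\begin{equation}\label{eq:centre}
\|\bm w(z_0)\|_h\ge e^{-2}(K\rho)^{-1/2}-Cn^{-p}\rho^{q-1/2}\ge c\rho^{-1/2}.
\end{equation}
Inserting \eqref{eq:res} and \eqref{eq:centre} into Lemma \ref{lem:beta} gives $\Cond(X)\ge c\,n^p\rho^{-q}$.
\end{proof}

The power $n^p$ does not depend on our definition of order. Convergence for the simplest test equation already forces it.

\begin{corollary}\label{cor:conv}
Assume \eqref{eq:grid}, and let the matrices $B_n$ be invertible. Suppose that for each $u\in\CU$ we have $\|B_n^{-1}Ru'-Ru\|_h=\CO(n^{-p})$, with a constant that may depend on $u$. Then there are $c>0$ and $q$ such that $\Cond(X)\ge c\,n^p/(\ln n)^q$ for every $n\ge2$ and every eigenvector matrix $X$ of $B_n$.
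\end{corollary}
\begin{proof}
Take $\eta u=B_n^{-1}Ru'-Ru$ and $\tau=0$. With the norms $\|\cdot\|_{H^k}$, $k\ge1$, the space $\CU$ is a Fr\'echet space. The seminorms $n^p\|\eta u\|_h$ are continuous on it and pointwise bounded in $n$. By the uniform boundedness principle they are all bounded by $K\|u\|_{H^q}$ for some $K$ and $q$. Now apply Theorem \ref{thm:barrier}.
\end{proof}

\subsection{Schemes of every order that attain the bound}\label{sec3.3}
By Lemma \ref{lem:AV} and \eqref{eq:main2}, the bound \eqref{eq:introbarrier} is sharp for $p=2$. For general $p$ we start from a strongly stable backward formula of order $p$. By this we mean a real polynomial
\begin{equation}\label{eq:delta}
\delta(\xi)=\sum_{l=0}^\nu\delta_l\xi^l=(1-\xi)\mu(\xi),\qquad
\delta(e^{-x})=x+\CO(x^{p+1}),\qquad \mu(\xi)\ne0\ \text{ for }|\xi|\le1 .
\end{equation}
For $p\le6$ the BDF method is an example. Such polynomials exist for every $p$. Indeed, let $Q$ be the Taylor polynomial of degree $p-1$ of $\ln\big(\frac{-\ln\xi}{1-\xi}\big)$ at $\xi=1$. Then any Taylor polynomial of $e^Q$ at $\xi=1$ of sufficiently high degree can serve as $\mu$.

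Let $\Delta t=1/n$, $n\ge2(\nu+p)$ and $\omega=2^{-p-1}$. We perturb the usual starting values $u^{\rm st}_j$ by $p$-th differences taken at the end of the interval:
\begin{equation}\label{eq:scheme}
\begin{cases}
\dfrac1{\Delta t}\displaystyle\sum_{l=0}^\nu\delta_lu_{j-l}+Au_j=g_j,&j=1,\dots,n,\\[3mm]
u_j=u^{\rm st}_j+\omega\nabla^pu_{n+j},&j=1-\nu,\dots,0.
\end{cases}
\end{equation}
Moving the known values $u_j^{\rm st}$ to the right side leaves a time discretization matrix $B^{(p)}$. It is a banded Toeplitz matrix plus a corner block of fixed size. The coupling in \cite{GW19,WZZ21} has $\alpha u_{n+j}$ in place of $\omega\nabla^pu_{n+j}$. The difference operator is what gains the factor $(\ln n)^p$.

\begin{theorem}\label{thm:attain}
For every $p\ge1$ the following statements hold.
\begin{enumerate}
\item[(i)] $B^{(p)}$ has an eigenvector matrix $X$ with $\Cond(X)\le C(n/\ln n)^p$.
\item[(ii)] The scheme \eqref{eq:scheme} has order $p$.
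\item[(iii)] The scheme inherits the stability of the underlying formula. Precisely, if $a\in\IC$ and $1/(\delta(\xi)+a\Delta t)$ has a power series at $\xi=0$ with coefficients bounded by $C_0$, then $\|(B^{(p)}+aI)^{-1}\|_2\le3C_0$.
\end{enumerate}
\end{theorem}
\begin{proof}
The matrix $B^{(p)}$ is a polynomial in a companion matrix, so it is diagonalized by a Vandermonde matrix. The estimates are given in Appendix \ref{appB}.
\end{proof}

By \eqref{eq:delta}, part (iii) applies to $a=0$. For $u\in\CU$, the error $\eta u-(B^{(p)})^{-1}\tau u$ in solving $u'=g$ is therefore $\CO(n^{-p})$. So these schemes also satisfy the hypothesis of Corollary \ref{cor:conv}.

\section{Conclusions}\label{sec4}
For the boundary value method \eqref{eq:B}, we found the asymptotic value of the eigenvector condition number, both for the normalization of \cite{LWWZ} and for the best normalization. Among all time discretizations of order $p$, the smallest possible growth is $(n/\ln n)^p$. The algorithm of \cite{LWWZ} with the scaling \eqref{eq:VV} is thus optimal, up to a constant factor, among second-order algorithms of the form \eqref{eq:alg}. These results concern the condition number, which enters an upper bound for the roundoff error; the error in a particular computation may be smaller. For $p>2$ the formulas \eqref{eq:delta} are not A-stable, and we have not determined whether an A-stable scheme attains the same rate.

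\appendix
\section{Estimates for the eigenvector matrices $V$ and $\tV$}\label{appA}
Four lemmas lead to Theorem \ref{thm:main}. Throughout, $n$ is large, $L$ is given by \eqref{eq:L}, and all estimates are uniform in $m\in\CI$ and $1\le k\le n$. The first lemma locates the eigenvalues.

\begin{lemma}\label{lem:loc}
We have $|\cosh\zeta_m|\le\sqrt2$ and $|b_m|\le\pi|m|/n$. Moreover:
\begin{enumerate}
\item[(a)] If $|m|\ge1$, then $|\varphi_k(\zeta_m)|\le e^{na_m}\le3n/|m|$.
\item[(b)] If $|m|\le L^3$, then $\zeta_m=\CO(L^3/n)$ and $n\lambda_m=L+\ii\pi m+\CO\big(\ln(2+|m|/L)\big)$.
\item[(c)] If $|m|\ge n/4$ and $\beta_m=\pi m/(n+1)$, then $\zeta_m=\ii\beta_m+\CO(n^{-1}\cos\beta_m)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By symmetry let $m\ge0$, and drop the subscript. The first equation in \eqref{eq:ab} gives $\sinh a\le\cos b\le1$, so $|\cosh\zeta|\le\cosh a\le\sqrt2$. The second gives $b\ge0$ and
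\begin{equation}\label{eq:b}
\pi m-\pi/2<nb\le\pi m .
\end{equation}

(a) By \eqref{eq:b}, $b\ge\pi m/(2n)$, so $\sin b\ge m/n$. By \eqref{eq:phase} and \eqref{eq:tanh},
\[
e^{na}=|\coth(\zeta/2)|\le(\sqrt2+1)/\sin b\le3n/m .
\]

(b) Put $\alpha=na$. By \eqref{eq:tanh}, $e^\alpha\le\coth(a/2)\le1+2/a$. Thus $\alpha(e^\alpha-1)\le2n=Le^L$, which implies $\alpha\le L+1$. With \eqref{eq:b} this gives $|n\zeta|\le L+1+\pi m=\CO(L^3)$. Hence $e^\alpha=|\coth(\zeta/2)|=(2+o(1))/|\zeta|$, and so
\[
L+1\ge\alpha=L-\ln\frac{|n\zeta|}L+o(1)\ge L-\ln\Big(2+\frac{\pi m}L\Big)+o(1).
\]
The claim follows from this, \eqref{eq:b}, and $n\sinh\zeta-n\zeta=\CO(L^9/n^2)$.

(c) Let $j=(n+1)/2-m$, a positive integer. The second equation in \eqref{eq:ab} can be written as
\begin{equation}\label{eq:edge}
n\Big(\frac\pi2-b\Big)=\pi j-\arctan\frac{\sinh a}{\sin b}.
\end{equation}
In particular $\cos b\le\pi j/n$. By (a), $na\le\ln12$, so $na\le3\tanh(na)\le3\cos b$. Thus $a=\CO(j/n^2)$. Since $\sin b\ge\frac14$, equation \eqref{eq:edge} now gives $\pi/2-b=\pi j/(n+1)+\CO(j/n^2)$. It remains to note that $\beta_m=\pi/2-\pi j/(n+1)$ and $\cos\beta_m\ge2j/(n+1)$.
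\end{proof}

By (b), the rescaled eigenvalues $n\lambda_m/L$ near the origin approach the line $\re z=1$, with spacing about $\pi/L$. This leads to a limiting operator. For $\re z>0$ define $f_z\in L^2(0,\infty)$ by $f_z(t)=e^{-zt}/z$, and let
\[
\CK:L^2(\IR)\to L^2(0,\infty),\qquad \CK y=\int_\IR y(s)f_{1+\ii s}\,ds .
\]
This is a Hilbert--Schmidt operator, since $\|f_{1+\ii s}\|^2=1/(2+2s^2)$.

\begin{lemma}\label{lem:K}
We have $\|\CK\|=\sqrt{2\pi}/j_0$.
\end{lemma}
\begin{proof}
For $g\in L^2(0,\infty)$ let $F(t)=\int_0^tg$ and $(\mathcal Hg)(t)=e^{-t}F(t)$. Integration by parts gives $(\CK^*g)(s)=\int_0^\infty e^{\ii st}(\mathcal Hg)(t)\,dt$. By Plancherel's theorem, $\|\CK\|=\sqrt{2\pi}\,\|\mathcal H\|$. The operator $\mathcal H$ is Hilbert--Schmidt, so its norm is its largest singular value. For $\sigma>0$, the equation $\mathcal H^*\mathcal Hg=\sigma^2g$ reads $\sigma^2F'(t)=\int_t^\infty e^{-2r}F(r)\,dr$, that is,
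\[
-\sigma^2F''=e^{-2t}F,\qquad F(0)=0,\qquad F'(\infty)=0 .
\]
In the variable $x=e^{-t}/\sigma$ this is Bessel's equation of order zero. The $t$-derivative of $Y_0(e^{-t}/\sigma)$ has a nonzero limit at infinity, while that of $J_0(e^{-t}/\sigma)$ decays exponentially. Hence $\sigma$ is a singular value exactly when $J_0(1/\sigma)=0$.
\end{proof}

The next lemma gives all the norms that we need except $\|V\|_2$.

\begin{lemma}\label{lem:key}
Let $\Gamma=\diag(\gamma_m)$, where $\gamma_m=\CO(1)$ for all $m$ and $|\gamma_m|=1+\CO(L^{-1})$ for $|m|\le L^3$. Then, for $\kappa\in\{0,\frac12,1\}$,
\[
\|M^\kappa\tV\Gamma\|_2^2=\frac2{j_0^2}\,\frac{n^3}{L^2}\,\big(1+\CO(L^{-1})\big).
\]
\end{lemma}
\begin{proof}
We first make three reductions. For a matrix split into two groups of columns,
\begin{equation}\label{eq:split}
\|X_1\|_2^2\le\|[X_1,X_2]\|_2^2\le\|X_1\|_2^2+\|X_2\|_2^2 .
\end{equation}
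By Lemma \ref{lem:loc}(a), the columns with $|m|>L^3$ have squared Frobenius norm at most $C\sum_{|m|>L^3}n^3/m^2=\CO(n^3/L^3)$. We may therefore discard them, and from now on $|m|\le L^3$.

By Lemma \ref{lem:loc}(b), $|n\lambda_m|\ge\frac12|L+\ii\pi m|$. By \eqref{eq:ends}, the last row then has squared norm at most $C\sum_mn^2/(L^2+m^2)=\CO(n^2/L)$. Changing $\kappa$ changes the squared 2-norm by at most this amount, so we may take $\kappa=\frac12$.

Finally, any two admissible choices of $\Gamma$ give norms whose ratio is $1+\CO(L^{-1})$. We may therefore take $\gamma_m=e^{-\ii\pi m}/\cosh\zeta_m$, which is admissible for $|m|\le L^3$ by Lemma \ref{lem:loc}(b). The eigenvector $\bm x_m=\gamma_m\bm v_m$ then has last entry $1/\lambda_m$. Let $X_1=[\bm x_m]_{|m|\le L^3}$.

From \eqref{eq:B} we get $M\CB+\CB^\T M=\bm e_n\bm e_n^\T$, where $\bm e_n$ is the last unit vector. This identity plays the role of the Christoffel--Darboux formula in \cite{LWWZ}. With $z_m=n\lambda_m/L$, it yields
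\begin{equation}\label{eq:gram}
\bm x_l^*M\bm x_m=\frac1{\bar\lambda_l\lambda_m(\bar\lambda_l+\lambda_m)}
=\frac{n^3}{L^3}\int_0^\infty\overline{f_{z_l}(t)}\,f_{z_m}(t)\,dt .
\end{equation}
Let $I_m$ be the interval of length $\pi/L$ centered at $\pi m/L$, and define
\[
\CK_ny=\sum_{|m|\le L^3}f_{z_m}\int_{I_m}y(s)\,ds .
\]
The map $y\mapsto(\int_{I_m}y)_m$ takes the unit ball of $L^2(\IR)$ onto the Euclidean ball of radius $\sqrt{\pi/L}$. Hence \eqref{eq:gram} gives
\begin{equation}\label{eq:XK}
\|M^{1/2}X_1\|_2^2=\frac{n^3}{\pi L^2}\,\|\CK_n\|^2 .
\end{equation}

It remains to compare $\CK_n$ with $\CK$. For $s\in I_m$, Lemma \ref{lem:loc}(b) gives
\[
|z_m-(1+\ii s)|\le CL^{-1}\ln(2+|s|)\le\tfrac12 .
\]
For $\re z\ge\frac12$, the derivative $\partial_zf_z(t)=-e^{-zt}(t/z+1/z^2)$ has norm at most $C/|z|$ in $L^2(0,\infty)$. Therefore
\[
\|f_{z_m}-f_{1+\ii s}\|\le\frac{C\ln(2+|s|)}{L\sqrt{1+s^2}},\qquad s\in I_m .
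\]
The intervals $I_m$ cover $[-L^2,L^2]$. Bounding the operator norm by the Hilbert--Schmidt norm, we obtain
\[
\|\CK_n-\CK\|^2\le\frac C{L^2}\int_\IR\frac{\ln^2(2+|s|)}{1+s^2}\,ds+\int_{|s|>L^2}\frac{ds}{2+2s^2}=\CO(L^{-2}).
\]
The result now follows from \eqref{eq:XK} and Lemma \ref{lem:K}.
\end{proof}

The norm of $V$ is governed by a different part of the spectrum, namely the eigenvalues closest to $\pm\ii$.

\begin{lemma}\label{lem:V}
We have $\|V\|_2=\dfrac{n^{3/2}}{\sqrt2\,\pi}\big(1+\CO(L^{-2})\big)$.
\end{lemma}
\begin{proof}
Let $V_1$ consist of the columns of $V$ with $|m|\ge n/4$, and $V_2$ of the others. For $|m|<n/4$ we have $|\cosh\zeta_m|\ge\cos b_m\ge1/\sqrt2$. By \eqref{eq:VV} and Lemma \ref{lem:key},
\[
\|V_2\|_2^2\le2\|\tV\|_2^2=\CO(n^3/L^2).
\]
Now let $|m|\ge n/4$. By Lemma \ref{lem:loc}(a), $|\varphi_k'|\le12n$ on the segment from $\ii\beta_m$ to $\zeta_m$. Lemma \ref{lem:loc}(c) then gives
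\[
\varphi_k(\zeta_m)=\varphi_k(\ii\beta_m)+\CO(\cos\beta_m),\qquad
\cosh\zeta_m=\big(1+\CO(n^{-1})\big)\cos\beta_m .
\]
Put $j=(n+1)/2-m\in\{1,\dots,n\}$ and $\vartheta_j=\pi j/(n+1)$. Then $\varphi_k(\ii\beta_m)=\ii^{k-1}\sin k\vartheta_j$ and $\cos\beta_m=\sin\vartheta_j\ge2/(n+1)$. So the entries of $V_1$ are
\[
\frac{\varphi_k(\zeta_m)}{\cosh\zeta_m}=\ii^{k-1}\,\frac{\sin k\vartheta_j}{\sin\vartheta_j}+\CO(1).
\]
The vectors $(\ii^{k-1}\sin k\vartheta_j)_{k=1}^n$ are mutually orthogonal with squared norm $(n+1)/2$. The error terms form a matrix of Frobenius norm $\CO(n)$. Since $j=1$ occurs,
\[
\|V_1\|_2=\frac{\sqrt{(n+1)/2}}{\sin\vartheta_1}+\CO(n)=\frac{n^{3/2}}{\sqrt2\,\pi}+\CO(n).
\]
An application of \eqref{eq:split} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $N^{-1}=\frac2n\Gamma$, where $\gamma_m=(1+1/(n\lambda_m))^{-1}$. Since $\re\lambda_m>0$, we have $|\gamma_m|\le1$. By Lemma \ref{lem:loc}, each of the matrices $I$, $\Gamma$, $|\Gamma|^{1/2}$ and $\Gamma G$ satisfies the hypothesis of Lemma \ref{lem:key}. Let $\simeq$ denote equality up to a factor $1+\CO(L^{-1})$. By Theorem \ref{thm:inv},
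\[
\Cond(\tV)=\frac2n\,\|\tV\|_2\,\|M\tV\Gamma\|_2\simeq\frac{4n^2}{j_0^2L^2},
\]
and every eigenvector matrix $X$ satisfies
\[
\Cond(X)\ge\frac2n\,\big\|M^{1/2}\tV|\Gamma|^{1/2}\big\|_2^2\simeq\frac{4n^2}{j_0^2L^2}.
\]
This proves \eqref{eq:main2} and the statement about the infimum. Finally, $V^{-1}=G\tV^{-1}$, so
\[
\|V^{-1}\|_2=\frac2n\,\|M\tV\Gamma G\|_2\simeq\frac{2\sqrt{2n}}{j_0L}.
\]
Multiplying by the estimate of Lemma \ref{lem:V} gives \eqref{eq:main1}.
\end{proof}

\section{Analysis of the schemes of order $p$}\label{appB}
Here we prove Theorem \ref{thm:attain}. Constants may depend on $p$ and $\delta$. Extend each $\bm u\in\IC^n$ to all indices $j\le0$ by the downward recursion
\begin{equation}\label{eq:ghost}
u_j=\omega\nabla^pu_{n+j},\qquad j=0,-1,-2,\dots,
\end{equation}
and define $Z\bm u=(u_{j-1})_{j=1}^n$. A shifted sequence satisfies the same recursion, so $Z^l\bm u=(u_{j-l})_{j=1}^n$. Hence
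\[
B^{(p)}=n\,\delta(Z).
\]
The vector $(\xi^{n-j})_{j=1}^n$ is an eigenvector of $Z$ with eigenvalue $\xi$ whenever $\xi$ is a root of
\[
P(\xi)=\xi^n-\omega(1-\xi)^p .
\]

We use Carleson's embedding theorem \cite[Theorem 9.3]{Duren} in the following form. For $0<s\le1$, a \emph{box of size $s$} is a set $\{re^{\ii\theta}:\ 1-s\le r<1,\ \theta_0\le\theta\le\theta_0+s\}$. If a positive measure on the open unit disc gives mass at most $C_1s$ to every box of size $s$, then the integral of $|\sum_ly_l\xi^l|^2$ against it is at most $C\sum_l|y_l|^2$, where $C$ depends only on $C_1$.

\begin{lemma}\label{lem:roots}
The roots $\xi_1,\dots,\xi_n$ of $P$ are distinct and satisfy
\[
|\xi_m|\le1-\frac1{2n},\qquad |P'(\xi_m)|\ge c\,n\Big(\frac{\ln n}n\Big)^p .
\]
Every box of size $s$ contains at most $Cns$ of them.
\end{lemma}
\begin{proof}
Let $\xi$ be a root and $r=|\xi|$; clearly $r>0$. If $r\ge1$, then $\omega|1-\xi|^p\le r^p/2<r^n$, which is impossible. So $r<1$, and $r^n\le\omega2^p=\frac12$. Bernoulli's inequality gives $1-r\ge1/(2n)$.

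If $1-r\ge(\ln n)/(4n)$, then $r^n\ge\omega(1-r)^p\ge c\,(n^{-1}\ln n)^p$. Otherwise $r^n\ge e^{-2n(1-r)}\ge n^{-1/2}$, and the same bound holds. At a root,
\[
P'(\xi)=\xi^{n-1}\Big(n+\frac{p\,\xi}{1-\xi}\Big).
\]
On the whole open unit disc, $\re\frac\xi{1-\xi}>-\frac12$, so the bracket has real part at least $n/2$. This proves the bound for $P'$, and hence the roots are simple.

Now consider $\psi(\zeta)=n\zeta+p\ln(1-e^{-\zeta})$ on $\re\zeta>0$. Its derivative is the same bracket, evaluated at $\xi=e^{-\zeta}$. As $\re\psi'>0$ on a convex domain, $\psi$ is injective. Write the roots in a box of size $s$ as $e^{-\zeta}$, with $\im\zeta$ in a fixed interval of length $s$. Each of them satisfies $\psi(\zeta)=-\ln\omega+2\pi\ii l$ for an integer $l$ with $|n\im\zeta-2\pi l|<p\pi/2$, and distinct roots have distinct $l$. So the box contains at most $ns/(2\pi)+p/2+1$ roots. It contains none if $s<1/(2n)$, and the last claim follows.
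\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:attain}]
(i) Up to reversing the rows, the eigenvector matrix is $Y=(\xi_m^l)$, with rows $l=0,\dots,n-1$ and columns $m=1,\dots,n$. By Lemma \ref{lem:roots}, Carleson's theorem applies to the measure with mass $1/n$ at each root. It gives $\|Y\|_2=\|Y^\T\|_2\le C\sqrt n$.

Row $m$ of $Y^{-1}$ consists of the coefficients of the Lagrange polynomial
\[
\frac{P(\xi)}{P'(\xi_m)(\xi-\xi_m)}
=\frac1{P'(\xi_m)}\bigg(\sum_{l=0}^{n-1}\xi_m^{n-1-l}\xi^l+\omega\sum_{l=0}^{p-1}(1-\xi_m)^{p-1-l}(1-\xi)^l\bigg).
\]
The coefficients of the first sum form the matrix $Y^\T$ with its columns reversed. Those of the second form a matrix with bounded entries and at most $p$ nonzero columns. Both have norm at most $C\sqrt n$. By Lemma \ref{lem:roots},
\[
\Cond(Y)\le\frac{Cn}{\min_m|P'(\xi_m)|}\le C\Big(\frac n{\ln n}\Big)^p .
\]

(ii) Extend $u\in\CU$ to $[0,2]$ by the reflection $u(1+t)=\sum_{l=1}^{p+1}c_l\,u(1-t/l)$, where $\sum_lc_l(-1/l)^r=1$ for $r=0,\dots,p$. This extension is linear and is bounded in both $H^p$ and $H^{p+1}$. With $\chi$ as in the proof of Theorem \ref{thm:barrier} and $t_j=j/n$, set
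\[
\eta_j=\omega\big(1-\chi(t_j)\big)\nabla^pu(1+t_j),\qquad 1-\nu\le j\le n,
\]
and $\eta u=(\eta_j)_{j=1}^n$. By \eqref{eq:peano}, $\|\eta u\|_h\le Cn^{-p}\|u\|_{H^p}$. We have $\eta_j=0$ for $j\ge n/2$, and $u(t_j)=\chi(t_j)=0$ for $j\le0$. Hence the sequence $u(t_j)+\eta_j$ satisfies \eqref{eq:ghost} for $1-\nu\le j\le0$. Writing $\mu(\xi)=\sum_l\mu_l\xi^l$, we find that the residual in \eqref{eq:order} is given by
\[
\Delta t\,(\tau u)_j=\bigg[\sum_{l=0}^\nu\delta_lu(t_{j-l})-\Delta t\,u'(t_j)\bigg]+\sum_{l=0}^{\nu-1}\mu_l\nabla\eta_{j-l}.
\]
By \eqref{eq:delta}, the bracket vanishes on polynomials of degree at most $p$. Also,
\[
|\nabla\eta_j|\le C|\nabla^{p+1}u(1+t_j)|+C\Delta t\,|\nabla^pu(1+t_{j-1})| .
\]
Applying \eqref{eq:peano} to each term gives $\|\tau u\|_h\le Cn^{-p}\|u\|_{H^{p+1}}$.

(iii) The extended sequence $(u_j)_{j\le n}$ is a combination of the sequences $\xi_m^{n-j}$, so it is square summable. Put $s_l=(\sum_{j\le l}|u_j|^2)^{1/2}$. Since $\omega2^p=\frac12$, the recursion \eqref{eq:ghost} gives $s_l\le\frac12s_{l+n}$ for $l\le0$. In particular $s_n^2=\|\bm u\|_2^2+s_0^2\le\|\bm u\|_2^2+\frac14s_n^2$. Therefore
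\[
\|Z^l\bm u\|_2\le s_{n-l}\le2^{-\lfloor l/n\rfloor}\,\frac2{\sqrt3}\,\|\bm u\|_2,
\qquad\text{and so}\qquad \sum_{l\ge0}\|Z^l\|_2\le3n .
\]
If $1/(\delta(\xi)+a\Delta t)=\sum_ly_l\xi^l$ with $|y_l|\le C_0$, then $(B^{(p)}+aI)^{-1}=\Delta t\sum_ly_lZ^l$, and its norm is at most $3C_0$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AV85} A. O. H. Axelsson and J. G. Verwer, \emph{Boundary value techniques for initial value problems in ordinary differential equations}, Math. Comp., 45 (1985), pp. 153--171.

\bibitem{BKMS} J. Banks, A. Kulkarni, S. Mukherjee and N. Srivastava, \emph{Gaussian regularization of the pseudospectrum and Davies' conjecture}, Comm. Pure Appl. Math., 74 (2021); arXiv:1906.11819.

\bibitem{BGMS26} C. Bernardin, S. M. Grudsky, E. A. Maximenko and A. Soto-Gonz\'alez, \emph{Eigenvalues of one family of tridiagonal skew-self-adjoint Toeplitz matrices with complex perturbations on the corner}, arXiv:2605.05669, 2026.

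\bibitem{B59} E. Bishop, \emph{A duality theorem for an arbitrary operator}, Pacific J. Math., 9 (1959), pp. 379--397.

\bibitem{D07} E. B. Davies, \emph{Approximate diagonalization}, SIAM J. Matrix Anal. Appl., 29 (2007), pp. 1051--1064.

\bibitem{Duren} P. L. Duren, \emph{Theory of $H^p$ Spaces}, Academic Press, New York, 1970.

\bibitem{GH19} M. J. Gander, L. Halpern, J. Rannou and J. Ryan, \emph{A direct time parallel solver by diagonalization for the wave equation}, SIAM J. Sci. Comput., 41 (2019), pp. A220--A245.

\bibitem{GLW} M. J. Gander, J. Liu, S.-L. Wu, X. Yue and T. Zhou, \emph{ParaDiag: parallel-in-time algorithms based on the diagonalization technique}, arXiv:2005.09158.

\bibitem{GW19} M. J. Gander and S.-L. Wu, \emph{Convergence analysis of a periodic-like waveform relaxation method for initial-value problems via the diagonalization technique}, Numer. Math., 143 (2019), pp. 489--527.

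\bibitem{GWZ25} M. J. Gander, S.-L. Wu and T. Zhou, \emph{Time parallelization for hyperbolic and parabolic problems}, arXiv:2503.13526, 2025.

\bibitem{JLW22} Y. Jiang, J. Liu and X.-S. Wang, \emph{A direct parallel-in-time quasi-boundary value method for inverse space-dependent source problems}, arXiv:2201.02687, 2022.

\bibitem{LWWZ} J. Liu, X.-S. Wang, S.-L. Wu and T. Zhou, \emph{A well-conditioned direct PinT algorithm for first- and second-order evolutionary equations}, arXiv:2108.01716, 2021.

\bibitem{MR08} Y. Maday and E. M. R{\o}nquist, \emph{Parallelization in time through tensor-product space-time solvers}, C. R. Math. Acad. Sci. Paris, 346 (2008), pp. 113--118.

\bibitem{WZZ21} S.-L. Wu, T. Zhou and Z. Zhou, \emph{Stability implies robust convergence of a class of preconditioned parallel-in-time iterative algorithms}, arXiv:2102.04646, 2021.
\end{thebibliography}
\end{document}
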